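\documentclass[a4paper]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\textsc{Opt}}
\newcommand{\ALG}{\textsc{Alg}}
\newcommand{\peritrans}{\textsc{Perimeter\-Trans\-la\-tion}}
\newcommand{\perirot}{\textsc{Perimeter\-Ro\-ta\-tion}}
\newcommand{\lanetrans}{\textsc{Lane\-Trans\-la\-tion}}
\newcommand{\lanerot}{\textsc{Lane\-Ro\-ta\-tion}}
\newcommand{\case}[2]{\smallskip\noindent\textbf{Case (#1)} [\emph{#2}]}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{Online Packing to Minimize Perimeter:\\ Better and Nearly Optimal Ratios}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Axis-parallel rectangles arrive one at a time, and each must at once be given its final position in the plane, without overlaps.
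The cost is the perimeter of the bounding box.
The best known algorithms, due to Abrahamsen and Beretta, are $3.98$-competitive, whether or not rotations by $90^\circ$ are allowed.

We give simple algorithms with competitive ratio $2.82$ for translations only and $2.41$ with rotations.
For translations, we also raise the lower bound from $4/3$ to $1.45$.

We then show that in both versions the optimal ratio can be approached effectively.
For every $\eps>0$, a finite computation determines the optimal deterministic competitive ratio to within $\eps$ and produces an online algorithm whose ratio exceeds it by at most $\eps$.
We do not obtain a closed form for the optimal ratios.
\end{abstract}

\section{Introduction}
When parts are cut from a sheet or goods are set down on a floor, the position of one item often has to be fixed before the next item is known.
Such problems are called \emph{online} packing problems.
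In the classical versions, the items go into bins or a strip of prescribed size.

Abrahamsen and Beretta~\cite{AB} studied a version with no prescribed container.
The \emph{pieces} are axis-parallel rectangles, they can be put anywhere in the plane with disjoint interiors, and their axis-parallel bounding box should be small.
For the area of the box, they determined the best competitive ratio up to a constant factor.
For the perimeter, a large gap remained, and this gap is our subject.
The problem is called \peritrans\ if the pieces can only be translated, and \perirot\ if they can also be turned by $90^\circ$.

\paragraph*{Competitive analysis}
We take the cost of a packing to be the \emph{semiperimeter} of its bounding box, which does not affect any ratio.
For a finite stream $L$ of pieces, let $\ALG(L)$ be the cost incurred by an online algorithm and $\OPT(L)$ the least cost of any packing.
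The algorithm has \emph{competitive ratio} $r$ if $\ALG(L)\le r\cdot\OPT(L)$ for all $L$.
All algorithms are deterministic.
For either problem, $\rho^*$ denotes the infimum of the competitive ratios of all online algorithms.
Using asymptotic ratios instead would give the same value~\cite[Lemma~1]{AB}.

\paragraph*{Results and structure of the paper}
In Section~\ref{sec:algorithms}, we describe algorithms with ratio $2.82$ for \peritrans\ and $2.41$ for \perirot.
The algorithms of~\cite{AB} use a fixed tiling of a quadrant by bricks.
Ours let a rectangle grow on its sides: long pieces are attached to it directly, and short pieces are packed two or three abreast in lanes.
In Section~\ref{sec:lower}, we prove a lower bound of $1.45$ for \peritrans.
Table~\ref{table:res} compares these bounds with the earlier ones.

In Section~\ref{sec:scheme}, we show that $\rho^*$ is a computable number for both problems, and that an algorithm with ratio $\rho^*+\eps$ can be constructed for any $\eps>0$.
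Thus no deterministic algorithm can improve on these algorithms by more than $\eps$.
The construction is far too large to be carried out in practice, so it does not supersede the explicit bounds.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|l|l|}
\hline
 & \multicolumn{2}{c|}{\textbf{Lower bound}} & \multicolumn{2}{c|}{\textbf{Upper bound}}\\ \cline{2-5}
\textbf{Version} & \cite{AB} & Here & \cite{AB} & Here\\ \hline
Translation & $4/3$ & $1.45$, Thm.~\ref{thm:lower} & $3.98$ & $2.82$, Thm.~\ref{thm:trans}; \ $\rho^*+\eps$, Thm.~\ref{thm:scheme}\\ \hline
Rotation & $5/4$ & -- & $3.98$ & $2.41$, Thm.~\ref{thm:rot}; \ $\rho^*+\eps$, Thm.~\ref{thm:scheme}\\ \hline
\end{tabular}
\caption{Earlier and new bounds on the competitive ratio.}
\label{table:res}
\end{table}

\paragraph*{Related work}
The brick technique goes back to Januszewski and Lassak~\cite{JL}, and Fekete and Hoffmann~\cite{FH} used it to pack squares into a growing square.
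Later work on perimeter packing has concerned other shapes, namely convex polygons~\cite{AABK,TSP} and L-shapes~\cite{GHK}.
As far as we know, the bounds of~\cite{AB} for rectangles have not been improved before; they are also the ones quoted in~\cite{GHK}.

Our lanes are filled by Graham's list scheduling rule~\cite{Graham}.
Small pieces are collected in shelves as introduced by Baker and Schwarz~\cite{BS}.
Letting long pieces bypass the shelves is familiar from online strip packing~\cite{YHZ}.

For pieces of unit height, \peritrans\ resembles scheduling with machine cost, introduced by Imreh and Noga~\cite{IN}, where the cost is the makespan plus the number of machines.
D\'osa and Tan~\cite{DT} proved a lower bound of $\sqrt2$ and an upper bound of $(2+\sqrt7)/3$ for that problem, and D\'osa and Imreh~\cite{DI} analyzed shelf algorithms for a generalization to rectangles.
The use of ever longer pieces in our lower bound is borrowed from this scheduling problem.

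Results like the one in Section~\ref{sec:scheme} are known as \emph{competitive-ratio approximation schemes}.
They were introduced for scheduling by G\"unther, Maurer, Megow, and Wiese~\cite{GMMW} and extended to jobs arriving in a list by Megow and Wiese~\cite{MW} and by Chen, Ye, and Zhang~\cite{CYZ}.
We follow their plan of rounding the input and forgetting the distant past.
The additional difficulty here is that arbitrarily thin pieces can be long in either direction.
We handle it with a structural argument of the kind used in offline packing with resource augmentation~\cite{BCKS,JS}.

\section{Explicit bounds}\label{sec:explicit}

Throughout this section, $A$ denotes the total area of the pieces.
If an optimal box has sides $X\ge Y$, then $XY\ge A$, and no edge of a piece is longer than $X$.
Our algorithms are analyzed using only these two facts, which hold with and without rotations.

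\subsection{Algorithms to minimize perimeter}\label{sec:algorithms}

\paragraph*{Algorithm for translations}
The algorithm \lanetrans\ maintains a \emph{unit} $\sigma>0$ and a rectangle, the \emph{frame}, that contains all placed pieces.
The \emph{charge} of a piece of width $w$ and height $h$ is
\[
c:=\min\{w,h\}\cdot\min\{\sigma,\max\{w,h\}\},
\]
which is at most its area.
Let $C$ be the total charge of the placed pieces, each computed with the unit in force when it was placed.

The algorithm works in \emph{phases}, during which $\sigma$ is constant.
When the first piece arrives, we set $\sigma:=\max\{w,h\}/3$, let the frame be a point, and start the first phase.
Before placing any piece, we test whether
\begin{equation}\label{eq:trigger}
\max\{w,h\}>3.18\,\sigma\qquad\text{or}\qquad C+c>3.96\,\sigma^2 .
\end{equation}
As long as this holds, we multiply $\sigma$ by $3/2$, start a new phase, and recompute $c$.
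Hence $C\le 3.96\,\sigma^2$ at all times.
Within a phase, we measure lengths so that $\sigma=1$.

At the start of a phase, we choose coordinates in which the frame is $[0,p]\times[0,q]$ with $p\le q$.
This may exchange the meanings of width and height for the phase, but no piece is rotated.
We enlarge the frame to $[0,a]\times[0,b]$, where
\begin{equation}\label{eq:setup}
a:=\max\{2,\ p+2/3\},\qquad b:=\max\{3,q\}+0.18 .
\end{equation}
We also open three \emph{right lanes} $[p,\infty)\times[j,j+1]$ for $j=0,1,2$, and two \emph{top lanes} $[j,j+1]\times[\max\{3,q\},\infty)$ for $j=0,1$.
The lanes and the old frame have pairwise disjoint interiors.
To \emph{send} a rectangle to the right (or to the top) is to place it in a currently least advanced right (or top) lane, directly after the previous rectangle in that lane.
Lanes and shelves of earlier phases are never used again.

A piece of size $w\times h$ is placed by the first of the following rules that applies.
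\begin{enumerate}
\item Suppose $\max\{w,h\}\ge1$.
If $h\ge w$, we attach the piece to the left of the frame, with the bottom edges aligned.
Otherwise, we attach it below the frame, with the left edges aligned.
The new frame is the bounding box of the frame and the piece.

\item If $h\ge 1/3$ and $w(1-h)\le 1/3$, we send the piece to the right.

\item If $w\le 1/2$, then $h<1/3$, as rule~2 did not apply.
Choose $d\in\{1/2,1/4,\ldots\}$ with $d/2<w\le d$.
We stack the piece in the open \emph{shelf} of width $d$, which is a rectangle of size $d\times 1$.
If there is no such shelf or the piece does not fit, we first close the old shelf, if any, and send a new open one to the right.

\item Otherwise, we send the piece to the top.
\end{enumerate}
After rule 2 or 3, we move the right edge of the frame outwards by $wh$.
After rule~4, we do the same with the top edge.
Thus each placement lengthens one side of the frame by exactly $c$, and rule~1 may also raise the other side to $\max\{w,h\}$.

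The margin $2/3$ in~\eqref{eq:setup} pays for the waste in the right lanes.
It also counts towards the width $2$ that the top lanes need, so these two losses do not add up.

\begin{lemma}\label{lem:valid}
The pieces do not overlap, and they are always contained in the frame.
\end{lemma}

\begin{proof}
Consider one phase.
A piece placed by rule~1 lies outside the current frame and outside the open positive quadrant, so it overlaps neither an earlier piece nor a lane.
It remains to show that the contents of the lanes stay within the frame.

Call the extent of a rectangle along its lane its \emph{depth}, and suppose there are $k$ parallel lanes.
Let $Q$ be a rectangle that reaches farthest.
Since $Q$ was put in a least advanced lane, no lane is advanced by more than
\begin{equation}\label{eq:graham}
\operatorname{depth}(Q)+\frac1k\sum_{Q'\ne Q}\operatorname{depth}(Q').
\end{equation}

Let $A_R$ be the area of the pieces in the right lanes.
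A piece placed by rule~2 has area at least a third of its depth.
So do the contents of a closed shelf of width $d$, as they have total height more than $2/3$ and widths more than $d/2$.
The open shelves have total depth at most $1$.
If $Q$ is a piece of size $w\times h$, then~\eqref{eq:graham} is therefore at most $w+(A_R-wh)+1/3\le A_R+2/3$.
If $Q$ is a shelf, it is at most $\frac23\cdot\frac12+A_R+\frac13=A_R+2/3$.
The right edge of the frame has $x$-coordinate at least $p+2/3+A_R$, as required.

Let $A_T$ be the area of the pieces in the top lanes.
They all have width more than $1/2$.
If $Q$ has size $w\times h$, then~\eqref{eq:graham} is at most $A_T+h(1-w)$.
As rule~2 did not apply to $Q$, either $h<1/3$, and then $h(1-w)<1/6$, or $h<1-\frac1{3w}$, and then
\[
h(1-w)<\frac43-w-\frac1{3w}\le\frac43-\frac2{\sqrt3}<0.18 .
\]
The top edge of the frame has $y$-coordinate at least $\max\{3,q\}+0.18+A_T$, which finishes the proof.
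\end{proof}

Let $S$ be the minimum of $3.18\,\sigma$ and the longest edge of any piece that has arrived.
Note that $S$ never decreases.

\begin{lemma}\label{lem:inv}
After each start of a phase and after each placement, the sides $a,b$ of the frame satisfy
\begin{align}
\max\{a,b\}&\le 3.18\,\sigma+C/\sigma,\label{eq:side}\\
a+b&\le 5.18\,\sigma+C/\sigma+\tfrac38S.\label{eq:sum}
\end{align}
\end{lemma}

\begin{proof}
The first phase starts with a frame of size $2\sigma\times3.18\,\sigma$, so both bounds hold initially.

Consider a placement, with $\sigma=1$.
One side grows by $c$, and so does $C$.
Suppose that the other side is raised to $\ell=\max\{w,h\}$.
Then $\ell\le S\le3.18$, so~\eqref{eq:side} is preserved.
Moreover, $\ell\le 2+\frac38\ell$, and adding~\eqref{eq:side} for the first side gives~\eqref{eq:sum}.

Now consider the start of a later phase.
Let the new unit be $1$, so that the old unit is $2/3$.
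We use the value that $S$ had just before the change of unit, which suffices since $S$ does not decrease.
Then $C\le1.76$ and $S\le2.12$, and the induction hypothesis gives
\begin{equation}\label{eq:old}
q\le 2.12+\tfrac32C\le 3+C,\qquad p+q\le\tfrac23\cdot5.18+\tfrac32C+\tfrac38S .
\end{equation}
The first bound gives $b\le3.18+C$.
The second bound and $p\le q$ give
\begin{equation}\label{eq:short}
p+\tfrac23\le 2.394+\tfrac34C+\tfrac3{16}S<3.18+C .
\end{equation}
This proves~\eqref{eq:side}.
For~\eqref{eq:sum}, there are three cases.

\case{1}{$a=2$}
Here $a+b\le 5.18+C$.

\case{2}{$a=p+2/3$ and $q\ge3$}
By~\eqref{eq:old} and $C/2\le0.88$,
\[
a+b=p+q+\tfrac23+0.18\le\tfrac23\cdot6.18+0.18+0.88+C+\tfrac38S=5.18+C+\tfrac38S .
\]

\case{3}{$a=p+2/3$ and $q<3$}
Here $b=3.18$, so by~\eqref{eq:short} it is enough to show that
\[
\tfrac14C+\tfrac3{16}S\ge0.394 .
\]
If the first condition in~\eqref{eq:trigger} held, then $S=2.12$ and $\frac3{16}S=0.3975$.
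Otherwise, the edges of the arriving piece are at most $S$, so its charge under the old unit is at most $\frac23S$.
The second condition in~\eqref{eq:trigger} then gives $C+\frac23S>1.76$, that is, $\frac14C+\frac16S>0.44$.
\end{proof}

\begin{theorem}\label{thm:trans}
The algorithm \lanetrans\ has competitive ratio $2.82$ for \peritrans.
\end{theorem}

\begin{proof}
Consider the situation after the last placement, with $\sigma=1$.
We have $C\le\min\{A,3.96\}$, and $S$ is the longest edge of a piece.
Furthermore, $A>1.76$ or $S>2.12$.
Indeed, $S\ge3$ in the first phase, and for any later phase this follows from~\eqref{eq:trigger} with the previous unit $2/3$.

Let $X\ge Y$ be the sides of an optimal box.
Since $S\le X$, Lemmas~\ref{lem:valid} and~\ref{lem:inv} reduce the theorem to the inequality
\[
5.18+C\le 2.445X+2.82Y .
\]

\case{1}{$A>1.76$}
The inequality $5.18+\min\{A,3.96\}\le5.24\sqrt A$ holds at $A=1.76$ and at $A=3.96$.
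By concavity and monotonicity, it holds for all $A\ge1.76$.
On the other hand,
\[
2.445X+2.82Y\ge2\sqrt{2.445\cdot2.82\cdot XY}>5.25\sqrt A .
\]

\case{2}{$A\le1.76$}
Now $X>2.12$, and the function $2.445X+2.82A/X$ is increasing for $X\ge2.12$.
Hence $2.445X+2.82Y\ge5.1834+1.33A\ge5.18+C$.
\end{proof}

\paragraph*{Algorithm using rotations}
With rotations, the top lanes are not needed.
The algorithm \lanerot\ differs from \lanetrans\ as follows.
\begin{itemize}
\item The test~\eqref{eq:trigger} becomes $\max\{w,h\}>3\sigma$ or $C+c>5.05\,\sigma^2$, and $\sigma$ is multiplied by $7/5$.
\item The frame in~\eqref{eq:setup} has $a:=p+0.44$ and $b:=\max\{3,q\}$.
\item Each piece is rotated so that $w\le h$ in the coordinates of the phase in which it is placed.
\item The shelves have widths $1/3,1/6,1/12,\ldots$
\end{itemize}
A piece is then attached on the left if $h\ge1$, sent to the right if $1/3\le h<1$, and put in a shelf if $h<1/3$.

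\begin{theorem}\label{thm:rot}
The algorithm \lanerot\ has competitive ratio $2.41$ for \perirot.
\end{theorem}

\begin{proof}
We first check that the margin $0.44$ suffices in Lemma~\ref{lem:valid}.
An open shelf of width $d$ contains a piece of area more than $d^2/4$.
So the contents of the open shelves fall short of a third of their total depth by at most
\[
\sum_{d\in\{1/3,1/6,\ldots\}}\Bigl(\frac d3-\frac{d^2}4\Bigr)=\frac29-\frac1{27}=\frac5{27}.
\]
The farthest-reaching rectangle adds $w(1-h)\le h(1-h)\le1/4$ if it is a piece, and at most $\frac23\cdot\frac13$ if it is a shelf.
Thus~\eqref{eq:graham} is at most $A_R+\frac5{27}+\frac14<A_R+0.44$.

Next, we show by induction that $a+b\le5.15\,\sigma+C/\sigma$.
This holds initially.
A placement adds $c/\sigma$ to $a$ and leaves $b$ unchanged, because $h\le3\sigma\le b$.
At the start of a later phase, with new unit $1$, we have
\[
C\le\frac{5.05}{1.96}<2.577,\qquad q\ge\frac{15}7,\qquad p+q\le\frac{5.15}{1.4}+1.4C<3.679+1.4C .
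\]
If $q\ge3$, then $a+b<3.679+0.44+0.4\cdot2.577+C<5.15+C$.
If $q<3$, then $a+b=p+3.44$.
From $p\le q$ and $q\ge15/7$ we get
\[
p\le\frac37\Bigl(p+q-\frac{15}7\Bigr)+\frac47\cdot\frac{p+q}2=\frac57(p+q)-\frac{45}{49}<1.71+C,
\]
so again $a+b<5.15+C$.

After the last placement, with $\sigma=1$, we have $C\le\min\{A,5.05\}$.
As in Theorem~\ref{thm:trans}, either $A>2.576$ or some edge is longer than $15/7$.
If $A>2.576$, then $5.15+C\le4.82\sqrt A\le2.41\,\OPT$, where the first inequality is checked at $A=2.576$ and $A=5.05$ as before.
Otherwise, $X>15/7>\sqrt A$, so
\[
2.41\,\OPT\ge2.41\Bigl(\frac{15}7+\frac{7A}{15}\Bigr)\ge5.15+C .\qedhere
\]
\end{proof}

\subsection{A lower bound}\label{sec:lower}

\begin{theorem}\label{thm:lower}
No algorithm for \peritrans\ has competitive ratio less than $1.45$.
\end{theorem}

\begin{proof}
We begin with two unit squares, as in~\cite{AB}.
Their projections onto one of the axes are interior-disjoint, and by symmetry we may assume that this is the $y$-axis.

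Let $\delta=1/(120m)$ for a large integer $m$.
A \emph{$k$-sliver} is a piece of size $k\times\delta$.
For $k=2,3,4$ in turn, we present a batch of $k$-slivers of total height $s_k$, as given in the table below.
We stop as soon as the $y$-projection of a sliver overlaps that of an earlier piece.
In the table, $T_k$ is the total height of the pieces preceding batch $k$.
\[
\begin{array}{c|c|c|c|c}
k&s_k&T_k&H_k&(k+1+T_k+s_k)/(k+H_k+s_k)\\ \hline
2&1.4&2&1&6.4/4.4>1.45\\
3&1.3&3.4&1.7&8.7/6=1.45\\
4&1.6&4.7&2.175&11.3/7.775>1.45
\end{array}
\]
The pieces preceding batch $k$ fit in a box of size $k\times H_k$, as follows.
\begin{itemize}
\item For $k=2$, put the squares side by side.
\item For $k=3$, put the squares at $[0,1]\times[0,1]$ and $[2,3]\times[0.7,1.7]$.
The $2$-slivers fill $[1,3]\times[0,0.7]$ and $[0,2]\times[1,1.7]$.
\item For $k=4$, put the squares at $[0,1]\times[0,1]$ and $[3,4]\times[0.65,1.65]$.
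The $3$-slivers fill $[1,4]\times[0,0.65]$ and $[0,3]\times[1,1.65]$.
The $2$-slivers fill $[1,3]\times[0.65,1]$ and $[0,4]\times[1.65,2.175]$.
\end{itemize}

Suppose that we stop in batch $k$, after $k$-slivers of total height $s\le s_k$.
The last sliver lies beside a piece of width at least $1$, and all earlier pieces have interior-disjoint $y$-projections.
Hence $\ALG\ge k+1+T_k+s-\delta$, while $\OPT\le k+H_k+s$.
The quotient $(k+1+T_k+s)/(k+H_k+s)$ decreases with $s$, so by the table, $\ALG/\OPT\ge1.45-\delta$.

If we never stop, the packing has height at least $6.3$.
We then present one $7$-sliver, so that $\ALG\ge13.3$.
All the other pieces fit in a box of size $7\times\frac{13}6$.
To see this, stack the two squares on the left.
Beside them, put rows with a $4$-sliver and at most one $2$-sliver, of total height $43/30$, and rows with two $3$-slivers, of total height $17/30$.
On top, put rows with a $4$-sliver and a $3$-sliver, of total height $1/6$.
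Thus $\OPT\le 55/6+\delta$, and $13.3/(55/6)>1.45$.
Letting $m\to\infty$ proves the theorem.
\end{proof}

\section{Approaching the optimal ratio}\label{sec:scheme}

This section proves the following theorem for both \peritrans\ and \perirot.

\begin{theorem}\label{thm:scheme}
There is a finite procedure that, given a rational $\eps>0$, outputs a number within $\eps$ of $\rho^*$ and an online algorithm with competitive ratio $\rho^*+\eps$.
\end{theorem}

We let $\eps=1/k$ for an integer $k\ge4$.
It suffices to achieve an error of $O(\eps)$, since all hidden constants below are absolute and effective.
The plan is to collect thin pieces in containers that are not thin, to show that this hardly changes $\OPT$, and to place the containers by solving a finite game.

\subsection{Two offline lemmas}

The algorithm NFDH packs rectangles in rows, in order of non-increasing height.
Coffman, Garey, Johnson, and Tarjan~\cite{CGJT} proved that it packs rectangles of total area $A$, width at most $x$, and height at most $h$ into a box of size $x\times(2A/x+h)$.

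We also need that if all edges are shorter than $\eta$ and NFDH gets stuck in a box of size $x\times y$, then it leaves area at most $\eta(x+y)$ uncovered.
This is trivial unless $x,y\ge\eta$.
In that case, each row is filled to width more than $x-\eta$ with rectangles at least as high as the next row.
The heights of the rows after the first, including the row that did not fit, sum to more than $y-\eta$.
So area at least $(x-\eta)(y-\eta)$ is covered.

\begin{lemma}\label{lem:add}
To a packing in a box of size $a\times b$, one can add any finite set of rectangles of width at most $a$, height at most $b$, and total area at most $\zeta^2$, while increasing each side of the box by at most $4\zeta$.
\end{lemma}

\begin{proof}
Enlarge the box so that both sides are at least $\zeta$.
The new rectangles with $h\le w$ have $h\le\zeta$, so NFDH packs them on top of the box within height $3\zeta$.
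Symmetrically, the others fit to the right of the box within width $3\zeta$.
\end{proof}

The \emph{$\delta_0$-type} of a rectangle of size $w\times h$ is the pair $(\max\{w,\delta_0\},\max\{h,\delta_0\})$.
The next lemma says that $\OPT$ essentially depends only on how much area there is of each type.

\begin{lemma}\label{lem:regroup}
From $\eps$ one can compute $\delta_0>0$ with the following property, both with and without rotations.
Let $R$ and $R'$ be finite multisets of rectangles that have the same total area of each $\delta_0$-type.
If $R$ fits in a box of size $a\times b$ with $a,b\le1$, then $R'$ fits in a box of size $(a+14\eps)\times(b+14\eps)$.
\end{lemma}

\begin{proof}
We first consider translations.
Let $\eta_0:=\eps$, and define
\[
\lambda_i:=\eps\eta_i/2,\qquad m_i:=\lceil2/\lambda_i\rceil,\qquad N_i:=m_i^2\,3^{m_i},\qquad\eta_{i+1}:=\eps^2/N_i .
\]
Then $\eta_{i+1}<\lambda_i<\eta_i$.
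Let $\delta_0:=\eta_{2k^2}/2$.
The area of $R$ is at most $1$, and each rectangle has two edge lengths.
So for some $i<2k^2$, the rectangles of $R$ with an edge length in $[\eta_{i+1},\eta_i)$ have total area at most $\eps^2$.
This property of a rectangle depends only on its type, so the same is true in $R'$.
We set these rectangles aside in both multisets.

Each remaining edge is \emph{long}, meaning at least $\eta_i$, or \emph{short}, meaning less than $\eta_{i+1}$.
A rectangle is \emph{big} if both edges are long, \emph{flat} if only the width is long, \emph{upright} if only the height is long, and \emph{small} otherwise.
The hypothesis has three consequences.
The big rectangles of $R$ and $R'$ are the same.
The flat rectangles of any given width have the same total height in $R$ and $R'$, and symmetrically for the upright ones.
The small rectangles have the same total area.

Scale the packing of $R$ by $1+\eps$, and overlay a grid with spacing $\lambda:=\lambda_i$.
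Round the box up to a union $B$ of grid cells, which has at most $m_i$ rows and columns.
Every long edge has gained at least $2\lambda$ by the scaling.
We can therefore place each rectangle inside its scaled copy so that each long edge, after being rounded up to a multiple of $\lambda$, spans an interval between two grid lines.
Now a flat rectangle crosses the full width of each cell it enters, and an upright one crosses the full height.
Hence no cell is entered by rectangles of two of the kinds big, flat, and upright.

Remove the small rectangles, and consider one row of the grid.
A horizontal line in this row meets the flat rectangles in a set of interior-disjoint grid intervals, which we call its \emph{pattern}.
There are at most $3^{m_i}$ patterns.
Cut the flat material of the row into horizontal slabs of constant pattern, and reorder the slabs so that equal patterns are consecutive.
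All material stays in its cell, so no overlaps arise.
Do this in every row, and do the same with the upright material in every column.

Each cell is now cut into at most $3^{m_i}$ rectangular parts.
Therefore, the part of $B$ outside the big rectangles splits into at most $N_i$ rectangular \emph{bins}, each of which is flat material, upright material, or empty.
The flat bins of width $j\lambda$ have the same total height as the flat rectangles of $R'$ whose widths round up to $j\lambda$, and symmetrically for the upright bins.
The empty bins have at least the total area of the small rectangles of $R'$.

We pack $R'$ as follows.
The big rectangles keep their positions.
The flat and upright rectangles are stacked greedily in the bins of their rounded length, and the small ones are packed in the empty bins by NFDH.
If a rectangle is left over, then every bin available to it is filled up to a depth of $\eta_{i+1}$ (for stacks) or an area of $4\eta_{i+1}$ (for NFDH).
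So the leftover rectangles have total area at most $4N_i\eta_{i+1}=4\eps^2$.
Together with those set aside, they have area at most $5\eps^2$.
Each is no wider and no higher than $B$, since its type occurs in $R$.
Lemma~\ref{lem:add} with $\zeta=3\eps$ adds them to $B$, whose sides are at most $a+2\eps$ and $b+2\eps$.

With rotations, orient the rectangles of $R$ as in the given packing, and regard types as unordered pairs.
The proof is then the same, except that flat and upright bins of equal rounded length form one pool, and each rectangle of $R'$ is turned to suit its place.
\end{proof}

\subsection{From pieces to containers}

Fix a power of two $\delta\le\delta_0$ with $8k^2\delta\le\eps^2$, and let
\[
G:=\{(1+j/k)\,2^e: 0\le j<k,\ j,e\in\Z\}.
\]
We round the edges of every piece up to numbers in $G$.
This increases $\OPT$ by a factor of at most $1+\eps$, and from now on the pieces are the rounded ones.

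The \emph{scale} $t$ is the least number $2^e$, $e\in\Z$, such that the pieces that have arrived have edges at most $t$ and total area at most $t^2$.
Note that $t\le2\,\OPT$.
Conversely, NFDH in a strip of width $2t$ shows that
\begin{equation}\label{eq:six}
\text{rectangles with edges at most $t$ and total area at most $3t^2$ have }\OPT\le6t .
\end{equation}

An arriving piece is put in a \emph{slot} of exactly its size.
A slot of size $w\times h$ is obtained as follows.
\begin{enumerate}
\item If there is a free slot of this size, we take it.
\item Otherwise, if $w,h\ge\delta t$, we request a \emph{container} of size $w\times h$ and use it as the slot.
\item Otherwise, we recursively obtain a slot of size $w\times2h$ if $h<\delta t$, and of size $2w\times h$ if not.
We cut it into two slots of size $w\times h$, take one, and declare the other free.
\end{enumerate}
Each container has edges in $G\cap[\delta t,t]$ for the scale $t$ at which it is requested.
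An online packing of the containers gives an online packing of the pieces.

\begin{lemma}\label{lem:containers}
After each arrival, the containers have total area at most $2t^2$, and
\[
\OPT(\text{containers})\le(1+O(\eps))\,\OPT(\text{pieces}).
\]
\end{lemma}

\begin{proof}
There is at most one free slot of each size.
Its edges are at most $t$, and one of them is less than $\delta t$.
The elements of $G$ not exceeding $x$ sum to at most $2kx$.
So the free slots have total area at most $2\cdot2k\delta t\cdot2kt\le\eps^2t^2$.
The pieces and the free slots tile the containers, which proves the first claim.

In each direction, a free slot is either as long as the piece whose arrival created it, or shorter than $2\delta t$.
By Lemma~\ref{lem:add}, we can thus add the free slots to an optimal packing of the pieces while increasing each side by at most $(2\delta+4\eps)t$.
By~\eqref{eq:six}, the resulting box has sides at most $8t$.

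In each direction, a tile and its container either have the same length or are both shorter than $2\delta t$.
So if lengths are measured in units of $8t$, they have the same $\delta_0$-type.
Apply Lemma~\ref{lem:regroup} with the tiles as $R$ and the containers as $R'$.
We get $\OPT(\text{containers})\le\OPT(\text{pieces})+O(\eps t)$, and $t\le2\,\OPT(\text{pieces})$.
\end{proof}

\subsection{A finite game}

Let $\gamma:=\eps\delta/4$, and for a scale $t$ let $Z_t:=[-\gamma t,\gamma t]^2$.
For $r>0$, we define a game $\Gamma(r)$ between an adversary and a packer.
A position consists of a power of two $t$ and a packing of a set $M$ of \emph{remembered} containers, each marked with the value of $t$ at which it was placed.
Initially, $M$ is empty.
The adversary repeatedly makes one of two moves.
\begin{itemize}
\item It doubles $t$.
Containers whose mark is now at most $\gamma t/32$ are removed from $M$ and \emph{forgotten}.
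\item It adds to $M$ a container with edges in $G\cap[\delta t,t]$, keeping the total area of $M$ at most $2t^2$.
The packer must place it, rotated if the problem allows and the packer so wishes, inside $[-32t,32t]^2$ with its lower left corner in $\gamma t\,\Z^2$.
It must not overlap $Z_t$ or another remembered container.
The bounding box of $Z_t$ and $M$ must then have semiperimeter at most $r\cdot\OPT(M)+\eps t$.
\end{itemize}
The packer \emph{wins} if it can always answer.
By the rules, all forgotten containers lie in $Z_t$.

The game is invariant under scaling by $2$.
Once we normalize $t=1$, there are only finitely many marks, sizes, and locations for a remembered container, and hence finitely many positions.
Also, $\OPT(M)$ is computable, because some optimal packing has all coordinates equal to sums of edge lengths.
For rational $r$, we can therefore solve the game by repeatedly deleting the positions from which the adversary has a move with no legal outcome among the remaining positions.
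The packer wins if and only if the initial position survives, and the surviving positions then give a winning strategy in the form of a finite table.

\begin{lemma}\label{lem:toalg}
A winning strategy in $\Gamma(r)$, for $r\le5$, yields an online algorithm with competitive ratio $r+O(\eps)$.
\end{lemma}

\begin{proof}
We treat the increases of the scale and the requests for containers as moves of the adversary.
They are legal by Lemma~\ref{lem:containers}.
We place the containers as the strategy dictates.
They do not overlap, since each one avoids both the remembered containers and $Z_t$.
At the time of the last request, all containers lie in a box of semiperimeter at most $r\cdot\OPT(M)+\eps t$.
By Lemma~\ref{lem:containers} and $t\le2\,\OPT$, this is at most $r+O(\eps)$ times the optimum for the pieces received so far.
Later pieces do not enlarge this box and do not decrease the optimum.
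\end{proof}

\begin{lemma}\label{lem:tostrat}
If some online algorithm has competitive ratio $r'\le3$, then the packer wins $\Gamma(r)$ for every $r\ge(1+\eps)r'$.
\end{lemma}

\begin{proof}
It suffices to treat $r=(1+\eps)r'<4$.
The packer passes each container, scaled by $1+\eps$, to the algorithm.
We call the placed copy the \emph{room} of the container, and we translate the packing so that the origin is a corner of the first room.
A room exceeds its container by at least $\eps\delta t=4\gamma t$ in each direction.
So the packer can place the container in its room with its corner on the grid and at distance at least $\gamma t$ from the boundary of the room.
The rooms do not overlap, and none of them has the origin in its interior.
Hence the container overlaps neither $Z_t$ nor an earlier container.

Let $U$ be the set of all containers presented so far.
By induction, the forgotten ones lie in $Z_t$.
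Thus $U$ has area at most $3t^2$, and $\OPT(U)\le\OPT(M)+4\gamma t$.
The bounding box of the rooms contains the origin and has semiperimeter at most $r\cdot\OPT(U)$, which is less than $24t$ by~\eqref{eq:six}.
It is therefore contained in $[-32t,32t]^2$.
Including $Z_t$ adds at most $4\gamma t$ to its semiperimeter, for a total of at most
\[
r\cdot\OPT(M)+20\gamma t\le r\cdot\OPT(M)+\eps t .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
We solve $\Gamma(r)$ for $r=\eps,2\eps,3\eps,\ldots$ until we find the first value $r_\eps$ for which the packer wins.
By Theorems~\ref{thm:trans} and~\ref{thm:rot}, some algorithm has competitive ratio $\min\{\rho^*+\eps,3\}$.
Lemma~\ref{lem:tostrat} then shows that the search ends, with $r_\eps\le4$ and $r_\eps\le\rho^*+O(\eps)$.
Lemma~\ref{lem:toalg} turns the winning strategy into an online algorithm with ratio $r_\eps+O(\eps)\le\rho^*+O(\eps)$.
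The existence of this algorithm also shows that $\rho^*\le r_\eps+O(\eps)$.
\end{proof}

\section{Further questions}

We have shown that $1.45\le\rho^*\le2.82$ for \peritrans.
Together with the lower bound of~\cite{AB}, which we have not improved, we have $5/4\le\rho^*\le2.41$ for \perirot.
Theorem~\ref{thm:scheme} determines both values to any precision in principle, but their closed forms remain open.
In particular, we do not know whether either problem has a $2$-competitive algorithm.

The number $1/\delta_0$ in Lemma~\ref{lem:regroup} is a tower of exponentials whose height is polynomial in $1/\eps$.
A much more economical reduction to a finite game might allow the gaps to be narrowed by computer.
It would also be interesting to know how much randomization can help.

\end{document}
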